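\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Principal minors without rhombus tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenyon and Pemantle proved that the Laurent polynomial relations among the
principal and odd almost-principal minors of an $n\times n$ matrix form a
prime ideal, generated by the hexahedron relations. We give a short proof
that uses no tilings and can be checked by hand.

The last of the four hexahedron equations can be put in a factored form.
This turns the four equations into a triangular linear system for the values
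at the top of a cube, and the theorem follows by one induction on the Boolean
lattice. The argument identifies the quotient ring explicitly and works over
any commutative ring.
\end{abstract}

\section{Introduction}

The correlations of a determinantal process, such as the edge process of a
planar dimer model, are the principal minors of a matrix. Any identity among
principal minors is therefore an identity among correlations, and it is
natural to ask for a complete list.

Write $M_A^B$ for the submatrix of an $n\times n$ matrix $M$ with rows $A$
and columns $B$, both in increasing order, where
$A,B\subseteq[n]:=\{1,\dots,n\}$. The \emph{principal minors} are the
determinants $\det M_S^S$, the empty one being~$1$. For symmetric matrices,
Holtz and Sturmfels~\cite{HS} conjectured generators for the ideal of
relations, and Oeding~\cite{Oed} proved that they cut out the right set.
Without symmetry the ideal is already large for $n=4$, where it needs $65$
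generators of degree~$12$~\cite{LS}.

Kenyon and Pemantle~\cite{KP} found that the answer becomes uniform in $n$
when more minors are admitted. For distinct $i,j\notin S$, the minor
$\det M_{S\cup\{i\}}^{S\cup\{j\}}$ is called \emph{almost principal}, and it
is \emph{odd} if $(-1)^{|S|}(i-j)>0$. The principal minors are indexed by the
vertices of the $n$-cube, and the odd almost-principal minors by its
two-dimensional faces. The fourteen minors on any three-dimensional subcube
satisfy a system of four equations, the \emph{hexahedron relation}
of~\cite{KPdd}. The main theorem of~\cite{KP} says that, in the ring of
Laurent polynomials, these equations generate the prime ideal of all
relations. It appears below as Theorem~\ref{th:ideal}.

The proof in~\cite{KP} runs the hexahedron relation in the direction in which
it is written, as a move on labeled rhombus tilings of a $2n$-gon. It uses
the connectivity of the set of tilings under such moves~\cite{Ken},
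reconstructs a matrix recursively from the contiguous minors on one tiling,
and deduces that the outcome of a sequence of moves depends only on the final
tiling. This gives the theorem up to radical. A separate elimination of
variables along a sequence of moves then shows that the ideal is prime.

We solve the relation along a different diagonal of the cube, from its
smallest set to its largest. The initial data are then minors of size at most
two, from which the matrix can be read off, and the remaining minors follow by
induction on the number of indices involved. We divide only by units, so the
induction can be carried out in the quotient by the hexahedron relations
itself. This gives equality of ideals at once, and none of the steps just
listed is needed.

The plan of building a matrix from its small minors and then moving upward
by Schur complements is not new. For symmetric matrices it is used
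in~\cite[Section~3]{HS}. Boege, D'Al\`i, Kahle and
Sturmfels~\cite[Section~6]{BDKS} show in a similar way that certain quadratic
trinomials generate the relations among principal and almost-principal minors
of a symmetric matrix, once the principal minors are inverted. The closest
work on the hexahedron relation is that of Bobenko and
Schief~\cite[Section~3.3]{BoS}, who rewrite the recurrence on $\Z^3$, in its
original direction, as an evolution by Schur complements. The binomials $q_i$
below appear in their calculation, as does a version of
formula~\eqref{eq:M}.

The obstacle to applying this plan to the hexahedron relation is that the
relation is not symmetric in the four diagonals of the cube
(see~\cite[Section~2]{Leaf}). In the direction we need, each equation
contains two unknowns and the last is quadratic. Our contribution is the
factorization~\eqref{eq:factor}, which removes this obstacle, and the
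resulting proof. No result of the papers above is assumed. The tilings
of~\cite{KP} also lead to Laurent parameterizations of general and Hermitian
matrices; those are separate results and are not treated here.

\section{The hexahedron relation on a single cube}

All rings are commutative with~$1$. Fourteen ring elements
$a_0,\dots,a_9,a_0^*,\dots,a_3^*$ satisfy the \emph{hexahedron relation} if,
with $p:=a_1a_2a_3$,
\begin{align}
a_1^*a_1a_0&=p+a_7a_8a_9+a_0a_4a_7,\label{h1}\\
a_2^*a_2a_0&=p+a_7a_8a_9+a_0a_5a_8,\label{h2}\\
a_3^*a_3a_0&=p+a_7a_8a_9+a_0a_6a_9,\label{h3}\\
a_0^*a_0^2\,p&=p^2+p\,(2a_7a_8a_9+a_0a_4a_7+a_0a_5a_8+a_0a_6a_9)\notag\\
&\qquad+(a_8a_9+a_0a_4)(a_9a_7+a_0a_5)(a_7a_8+a_0a_6).\label{h4}
\end{align}
Each equation is homogeneous, so the relation is unaffected when all fourteen
elements are multiplied by the same unit.

Let $\B_n$ be the lattice of subsets of $[n]$. Its elements are called
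\emph{vertices}, its intervals of rank two \emph{faces}, and its intervals of
rank three \emph{cubes}. A \emph{cell} is a vertex or a face. The
\emph{height} of a vertex $S$ is $|S|$, and that of a face $[S,T]$ is $|T|$.
A \emph{labeling} over a ring $R$ is a function from the cells to the units
of~$R$.

An $n\times n$ matrix $M$ over $R$ defines a function $F_M$ on cells, whose
values need not be units. We set $F_M(S)=\det M_S^S$ and, for $i<j$ outside
$S$,
$$
F_M[S,S\cup\{i,j\}]=
\begin{cases}
\det M_{S\cup\{j\}}^{S\cup\{i\}}&\text{if $|S|$ is even,}\\[1ex]
\det M_{S\cup\{i\}}^{S\cup\{j\}}&\text{if $|S|$ is odd.}
\end{cases}
$$
Thus $F_M$ lists the principal and odd almost-principal minors of $M$.

A cube $[S,S\cup D]$, with $D$ a three-element set disjoint from $S$, has
fourteen cells. Its top vertex and the three faces containing that vertex
have height $|S|+3$; we call these four cells \emph{upper}. The other ten
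have smaller height and are called \emph{lower}. Identify the cube with
$\B_3$ by deleting $S$ and numbering the elements of $D$ in increasing order.
A labeling $F$ \emph{satisfies the hexahedron relation on the cube} if
\eqref{h1}--\eqref{h4} hold for the values in the middle column of
Table~\ref{tab}. The arrangement and the signs are those
of~\cite[Section~2]{KP}.

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
&\text{variable}&\text{value}&\text{value when }F=F_N\\ \hline
\text{lower}&a_8&F(\emptyset)&1\\
&a_4,\ a_0,\ a_6&F(1),\ F(2),\ F(3)&N_{11},\ N_{22},\ N_{33}\\
&a_1,\ a_2^*,\ a_3&F[\emptyset,12],\ F[\emptyset,13],\ F[\emptyset,23]
   &N_{21},\ N_{31},\ N_{32}\\
&a_9&-F(12)&N_{12}N_{21}-N_{11}N_{22}\\
&a_0^*&-F(13)&N_{13}N_{31}-N_{11}N_{33}\\
&a_7&-F(23)&N_{23}N_{32}-N_{22}N_{33}\\ \hline
\text{upper}&a_2&-F[2,123]&N_{13}N_{22}-N_{12}N_{23}\\
&a_1^*&-F[3,123]&N_{13}N_{32}-N_{12}N_{33}\\
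&a_3^*&-F[1,123]&N_{13}N_{21}-N_{11}N_{23}\\
&a_5&-F(123)&-\det N
\end{array}
$$
\caption{The fourteen variables on $\B_3$. Sets are written without braces,
and $N$ is a $3\times3$ matrix.}
\label{tab}
\end{table}

\begin{lemma}\label{lem:cube}
Let $F$ be a labeling and $M$ an $n\times n$ matrix over $R$. Suppose that
$F=F_M$ on the lower cells of a cube. Then $F$ satisfies the hexahedron
relation on that cube if and only if $F=F_M$ on its upper cells.
\end{lemma}

\begin{proof}
First let $n=3$, and call the matrix $N$. The ten lower variables have the
values in the last column of the table; in particular $a_8=1$. Put
$$q_1=a_9+a_0a_4,\qquad q_2=a_7a_9+a_0a_5,\qquad q_3=a_7+a_0a_6.$$
The right sides of \eqref{h1}, \eqref{h2} and \eqref{h3} are $p+a_7q_1$,
$p+q_2$ and $p+a_9q_3$. The bracket multiplying $p$ in \eqref{h4} equals
$q_2+q_1q_3-a_0^2a_4a_6$, so \eqref{h4} can be written as
\begin{equation}\label{eq:factor}
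a_0^2\,p\,(a_0^*+a_4a_6)=(p+q_2)(p+q_1q_3).
\end{equation}
The lower half of the table gives
$$q_1=a_1N_{12},\qquad q_3=a_3N_{23},\qquad a_0^*+a_4a_6=a_2^*N_{13}.$$
Equation \eqref{h2} says that the factor $p+q_2$ is the unit $a_2^*a_2a_0$.
In its presence, \eqref{eq:factor} therefore reads
$$a_0^2\,p\,a_2^*\,N_{13}=a_0\,p\,a_2^*\,(a_2+N_{12}N_{23}).$$
Cancel the unit $a_0pa_2^*$ here, cancel $a_1$ in \eqref{h1} and $a_3$ in
\eqref{h3}, and rearrange \eqref{h2}. We find that the hexahedron relation is
equivalent to the triangular system
\begin{align*}
a_2&=N_{13}N_{22}-N_{12}N_{23},\\
N_{22}\,a_1^*&=N_{32}\,a_2+N_{12}\,a_7,\\
N_{22}\,a_3^*&=N_{21}\,a_2+N_{23}\,a_9,\\
N_{22}\,a_5&=(N_{22}N_{31}-N_{21}N_{32})\,a_2-a_7a_9.
\end{align*}
The first line says that $a_2$ has the value in the last column of the table.
Substitute this value, and those of $a_7$ and $a_9$, in the other three
lines. In each right side the two terms free of $N_{22}$ cancel, and what
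remains is, respectively,
$$N_{22}(N_{13}N_{32}-N_{12}N_{33}),\qquad
N_{22}(N_{13}N_{21}-N_{11}N_{23}),\qquad -N_{22}\det N.$$
Since $N_{22}=a_0$ is a unit, the system holds exactly when all four upper
variables have the values in the last column. This proves the case $n=3$.

For a general cube $[S,S\cup D]$ we take a Schur complement. The vertex $S$
is a lower cell, so $d:=\det M_S^S=F(S)$ is a unit. By adding combinations of
the rows in $S$ to the rows in $D$, we can therefore change $M$ into a matrix
$M'$ with $M'_{is}=0$ for $i\in D$ and $s\in S$. This changes no minor whose
rows include $S$. For $i,j\in D$ put
$$N_{ij}=\eps_i\eps_jM'_{ij},\qquad\text{where }
\eps_i=(-1)^{\#\{s\in S\,:\,s>i\}}.$$
Let $A,B\subseteq D$ have the same size. Moving the rows $A$ and the columns
$B$ of $(M')_{S\cup A}^{S\cup B}$ to the end makes it block triangular and
multiplies its determinant by $\prod_{i\in A}\eps_i\prod_{j\in B}\eps_j$.
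Hence
$$\det M_{S\cup A}^{S\cup B}=d\,\det N_A^B.$$
Renumber $D$ as $1,2,3$, and if $|S|$ is odd replace $N$ by its transpose,
which exchanges the two cases in the definition of $F_N$. Then $F_M/d=F_N$ on
all fourteen cells of the cube. By homogeneity, the lemma follows from the
case $n=3$ applied to $F/d$ and $N$.
\end{proof}

\begin{unremark}
It matters that $a_2$ is a unit. Equations \eqref{h1}--\eqref{h4} hold over
$\C$ when all lower variables equal $1$ and
$(a_2,a_1^*,a_3^*,a_5)=(0,2,2,-1)$. The only matrix with these lower values
has $N_{12}=N_{13}=N_{23}=2$, and it gives $a_2=-2$.
\end{unremark}

\section{Correspondence between matrices and labelings}

Call a matrix $M$ over $R$ \emph{generic} if all values of $F_M$ are units.
Call a labeling $F$ a \emph{solution} if $F(\emptyset)=1$ and $F$ satisfies
the hexahedron relation on every cube. We first match solutions with generic
matrices, and then obtain the ideal of relations from two choices of~$R$.

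\subsection{Matrices to solutions and back}

Given a solution $F$, define a matrix $M$ by
\begin{equation}\label{eq:M}
M_{ii}=F(i),\qquad M_{ji}=F[\emptyset,ij],\qquad
M_{ij}=\frac{F(i)F(j)-F(ij)}{F[\emptyset,ij]}\qquad(i<j).
\end{equation}
These formulas say precisely that $F_M=F$ on the cells of height at most two.

For example, when $n=4$ this accounts for $17$ of the $40$ cells. The $16$
cells of height three are the upper cells of the four cubes with bottom
vertex $\emptyset$, and the $7$ cells of height four are upper cells of the
other four cubes. Each of these last seven belongs to several cubes. No
compatibility between the cubes has to be checked, because
Lemma~\ref{lem:cube} compares the label with the same minor of $M$ whichever
cube is used.

\begin{theorem}\label{th:bij}
Over any ring $R$, the map $M\mapsto F_M$ is a bijection from generic
$n\times n$ matrices to solutions. Its inverse is given by \eqref{eq:M}.
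\end{theorem}

\begin{proof}
If $M$ is generic, Lemma~\ref{lem:cube} with $F=F_M$ shows that $F_M$ is a
solution. Conversely, let $F$ be a solution. The matrix $M$ in \eqref{eq:M}
is the only one with $F_M=F$ on the cells of height at most two. We show that
$F_M(c)=F(c)$ for every cell $c$ by induction on its height. A cell $c$ of
height at least three is an upper cell of some cube: for a vertex $T$ take
$[T\setminus D,T]$ with $D$ any three elements of $T$, and for a face $[S,T]$
take $[S\setminus\{k\},T]$ with any $k\in S$. The lower cells of this cube
have smaller height than $c$, so $F_M=F$ on them. Lemma~\ref{lem:cube} now
gives $F_M(c)=F(c)$. Thus $F_M=F$, and in particular $M$ is generic.
\end{proof}

\subsection{The ideal of relations}

Take an indeterminate $x_c$ for each cell $c\neq\emptyset$, and put
$x_\emptyset=1$. Let $L'=\C[x_c,x_c^{-1}]$ be the Laurent algebra in all
these variables and $L\subseteq L'$ the Laurent algebra in the vertex
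variables. Let $V'$ be the set of vectors $F_M$ with no zero coordinate, where
$M$ ranges over complex $n\times n$ matrices. Let $V$ be the set of vectors
of principal minors with no zero coordinate; here the other minors are
allowed to vanish. Write $J(V')\subseteq L'$ and $J(V)\subseteq L$ for the
ideals of Laurent polynomials vanishing on these sets. Finally, let
$J\subseteq L'$ be the ideal generated by the equations
\eqref{h1}--\eqref{h4} for the labeling $c\mapsto x_c$, on all cubes
of~$\B_n$.

\begin{theorem}[{Kenyon and Pemantle~\cite[Theorem~4.3]{KP}}]\label{th:ideal}
The ideal $J(V')$ is prime and equals $J$. Moreover $J(V)=J(V')\cap L$.
\end{theorem}

\begin{proof}
Let $X$ be an $n\times n$ matrix of indeterminates and let $\Delta$ be the
nonzero polynomial $\prod_cF_X(c)$. The ring $K=\C[X_{ij}][\Delta^{-1}]$ is a
domain, and $X$ is generic over it. Define a $\C$-algebra homomorphism
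$$\varphi:L'\to K,\qquad x_c\mapsto F_X(c).$$
An element $f\in L'$ vanishes on $V'$ if and only if the rational function
$\varphi(f)$ vanishes on the dense set of matrices where $\Delta\ne0$, that
is, if and only if $\varphi(f)=0$. So $J(V')=\ker\varphi$, which is prime.
The matrices with nonzero principal minors are also dense, so in the same way
$J(V)=L\cap\ker\varphi$.

It remains to show that $\ker\varphi=J$. By Theorem~\ref{th:bij} over $K$,
the labeling $F_X$ is a solution, so $J\subseteq\ker\varphi$. For the reverse
inclusion, apply Theorem~\ref{th:bij} over $L'/J$. The residues of the $x_c$
form a solution by the definition of $J$, so there is a generic matrix $M$
over $L'/J$ with $F_M(c)=x_c+J$ for all $c$. The substitution $X\mapsto M$
sends $\Delta$ to a unit, and hence defines a $\C$-algebra homomorphism
$\psi:K\to L'/J$. The composite $\psi\circ\varphi$ sends each $x_c$ to
$x_c+J$, so it is the quotient map. Therefore $\ker\varphi\subseteq J$.
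\end{proof}

\begin{unremark}
The map $\varphi$ is onto: its image contains the entries of $X$
by~\eqref{eq:M}, and it contains $\Delta^{-1}=\varphi(\prod_cx_c^{-1})$. Thus
$$L'/J\;\cong\;\C[X_{ij}][\Delta^{-1}].$$
Neither this observation nor the proof that $\ker\varphi=J$ uses any property
of $\C$, so the isomorphism holds with $\Z$, or any other ring, in its place.
\end{unremark}

\begin{unremark}
One may prefer to keep $x_\emptyset$ as an invertible indeterminate. The ideal
of $V'$ then has the additional generator $x_\emptyset-1$. By homogeneity the
hexahedron relations can be written in the ratios $x_c/x_\emptyset$, so on
their own they generate the prime ideal of the cone $\C^*\cdot V'$.
\end{unremark}

\end{document}
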